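# Which Schubert polynomials are determinants of elementary symmetric polynomials?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatam, Johnson, Liu and Macaulay proved that if a permutation $w$ avoids thirteen patterns, then the expansion of $\mathfrak S_w$ in standard elementary monomials is a Jacobi–Trudi type determinant. They asked exactly which permutations have such a formula, and whether these are closed under pattern containment. We answer both questions. A formula exists if and only if $w$ avoids nine patterns of lengths 5 and 6 and two explicit patterns of each odd length at least 7. No finite list of patterns suffices. Whenever the formula exists, we give it explicitly.

## 1. Introduction

Let $e^{(c)}_k=e_k(x_1,\dots,x_c)$, which is zero unless $0\le k\le c$. The nonzero products $e^{(1)}_{k_1}e^{(2)}_{k_2}\cdots$ are the *standard elementary monomials* (SEMs). They form a basis of $\mathbb Z[x_1,x_2,\dots]$, and the expansion of the Schubert polynomial $\mathfrak S_w$ in this basis defines the quantum Schubert polynomial [FGP].

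Call $w\in S_n$ **determinantal** if
$$\mathfrak S_w=\pm\det\big(e^{(c_j)}_{c_j+b_j-a_i}\big)_{i,j}\tag{1}$$
for some integers $a_i,b_j$ and distinct integers $c_j\ge0$. In the language of [HJLM], this says that $\mathfrak S_w$ has a *proper lattice path representation*.

### Previous results

Grassmannian permutations [Wi] and $213$-avoiding permutations [PS] are determinantal. The strongest previous result that we know of is [HJLM, Theorem 4.13]. It states that $w$ is determinantal if it avoids the nine patterns
$$51324,\ 15324,\ 52413,\ 25413,\ 53142,\ 35142,\ 31542,\ 143652,\ 146352\tag{2}$$
and the four patterns $143265,\ 143625,\ 413265,\ 413625$. The authors noted that these last four permutations are themselves determinantal, while those in (2) are not. Their Question 5.1 asks for the set of all determinantal permutations, and whether it is closed under pattern containment.

Later work treats related questions. Woodruff [Wo] showed that $\mathfrak S_w$ is a single SEM exactly when $w$ avoids $312$ and $1432$. Rodriguez [Ro] studied back stable SEM expansions. Fei [Fe] determined when a universal Schubert polynomial is a cluster monomial; that class of permutations is not closed under pattern containment and differs from ours.

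### New results

For $r\ge0$, define $\omega_r\in S_{2r+7}$ by
$$\omega_r=2,5,4,7,3,\ \underbrace{9,6,\ \ 11,8,\ \ \dots,\ \ 2r+7,\,2r+4}_{r\text{ pairs}},\ 1,\ 2r+6 .$$
Thus $\omega_0=2547316$ and $\omega_1=254739618$. Let $\omega_r'$ be $\omega_r$ with its first two entries exchanged. Let $\mathcal F$ consist of the nine patterns (2) and all the $\omega_r$ and $\omega'_r$.

For $w\in S_n$, put
$$d_j=\#\{h<j:w_h<w_j\},\qquad I_j=j-1-d_j,\qquad \mu_j=\min_{h\le j}w_h,\qquad M_j=\max_{h\le j}w_h,$$
and for $i<j$ put
$$\rho(i,j)=1+\#\{h<i:w_i<w_h<w_j\}.$$

A position $j$, or its entry, is **covered** if $w_j$ is not a left-to-right maximum. Let $\mathcal B$ be the set of covered positions. A covered position $s$ is a **cut** if $\{w_1,\dots,w_s\}$ is an interval of integers. The last covered position is always a cut. Breaking the increasing list $\mathcal B$ after each cut divides it into **blocks**.

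If $s\in\mathcal B$ is not a cut, let $\nu(s)$ be the first $j>s$ with $\mu_s<w_j<M_s$. It is covered and lies in the block of $s$. Define labels from right to left by
$$a_s=0\ \text{ if $s$ is a cut},\qquad a_s=a_{\nu(s)}-\rho(s,\nu(s))\ \text{ otherwise}.\tag{3}$$

**Theorem 1.** *For $w\in S_n$, the following are equivalent.*

1. *$w$ is determinantal.*
2. *$w$ avoids every pattern in $\mathcal F$.*
3. *With the labels (3),*
$$\mathfrak S_w=\prod_{\text{blocks }J}\det\big(e^{(j-1)}_{I_j+a_j-a_i}\big)_{i,j\in J}.$$

*In particular, the determinantal permutations are closed under pattern containment.*

**Theorem 2.** *No member of $\mathcal F$ contains another. Hence the determinantal permutations cannot be described by finitely many forbidden patterns.*

Quantization replaces each factor of an SEM by a quantum elementary polynomial, and setting $q=0$ undoes this. So Theorem 1 holds verbatim for quantum Schubert polynomials.

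**Example.** For $w=413625$ there is one block, $\{2,3,5,6\}$, with labels $-5,-4,-3,0$. Theorem 1 gives the $4\times4$ determinant displayed in [HJLM, §5], which the theorem of that paper does not cover.

For necessity, we compute SEM coefficients that differ from the leading term in only two factors (§§3–5). For sufficiency, we deform the determinant separately for each essential rank condition of $w$ (§6). We do not use the thirteen-pattern theorem.

## 2. Standard facts

**(S1)** [BB, Theorem 3.7] The polynomial $\mathfrak S_u$ is the weight generating function of the reduced pipe dreams of $u$. All of them arise by ladder moves from the left-justified one, whose row lengths form the code $c$ of $u$. Each move raises one cross.

Consequently $x^c$ has coefficient $1$, and every exponent vector in $\mathfrak S_u$ dominates $c$. Moreover, if $c_k>c_{k+1}$, then no monomial $x^c(x_k/x_{k+1})^r$ with $r\ge1$ occurs. Such a monomial could arise only by moves from row $k+1$ to row $k$, and no first move of this kind is available.

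**(S2)** [Ma, Ch. V] The Cauchy identity holds:
$$\prod_{i+j\le n}(x_i+y_j)=\sum_{w\in S_n}\mathfrak S_w(x)\,\mathfrak S_{ww_0}(y).$$

**(S3)** [Ma, Ch. VI], [Bi] The double Schubert polynomials $\mathfrak S_u(x;y)$, $u\in S_\infty$, form a $\mathbb Z[y]$-basis of $\mathbb Z[x,y]$, and $\mathfrak S_u(x;0)=\mathfrak S_u$. The substitution $x_i=y_{v(i)}$ sends $\mathfrak S_u(x;y)$ to zero unless $u\le v$ in Bruhat order. The result is nonzero for $u=v$.

**(S4)** Let $\operatorname{rk}_w(p,q)=\#\{i\le p:w_i\le q\}$. Then $v\ge w$ if and only if $\operatorname{rk}_v\le \operatorname{rk}_w$. By [Fu, Lemma 3.10], it suffices to check this inequality at the *essential pairs* of $w$. These are the pairs $(p,q)$ with
$$w_p>q\ge w_{p+1},\qquad w^{-1}(q)>p\ge w^{-1}(q+1).$$

**(S5)** [HJLM, Proposition 2.4] For $u\in S_m$, direct and skew sums satisfy
$$\mathfrak S_{u\oplus v}=\mathfrak S_u\mathfrak S_{1_m\oplus v},\qquad \mathfrak S_{u\ominus v}=\mathfrak S_u\mathfrak S_{1_m\ominus v}.$$

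## 3. Coefficients near the leading term

We use the duality between SEMs and monomials from [PS, §17]. Let $\Lambda=\{\alpha\in\mathbb Z^n:0\le\alpha_j\le j-1\}$. The map $w\mapsto d(w)=(d_1,\dots,d_n)$ is a bijection $S_n\to\Lambda$. Write $\alpha\succeq\gamma$ if every partial sum of $\alpha-\gamma$ is nonnegative and the total sum is zero. Put
$$E_\alpha=\prod_{j=1}^n e^{(j-1)}_{j-1-\alpha_j},\qquad T_w=\mathfrak S_{ww_0}(t_n,\dots,t_1).$$
By (S2),
$$\sum_{\alpha\in\Lambda}E_\alpha t^\alpha=\prod_{i<j}(x_i+t_j)=\sum_w\mathfrak S_wT_w .$$

The code of $ww_0$ is $d(w)$ reversed. So by (S1), $T_w$ is $t^{d(w)}$ plus monomials $t^\gamma$ with $\gamma\in\Lambda$ and $\gamma\prec d(w)$. The $T_w$ therefore form a basis of the span of $\{t^\alpha:\alpha\in\Lambda\}$.

Let $K_w(f)$ be the coefficient of $T_w$ in $f$, and write $K_w(\alpha)=K_w(t^\alpha)$. With $d=d(w)$, we obtain
$$\mathfrak S_w=\sum_{\alpha\in\Lambda}K_w(\alpha)E_\alpha,\qquad K_w(d)=1,\qquad K_w(\alpha)=0\ \text{ unless }\alpha\succeq d.\tag{4}$$

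Let $\delta_m=(t_{m+1}-t_m)^{-1}(1-s_m)$ act on the $t$ variables. Then $\delta_mT_w=T_{ws_m}$ if $w_m<w_{m+1}$, and $\delta_mT_w=0$ otherwise. Hence
$$K_w(f)=K_{ws_m}(\delta_mf)\qquad\text{if }w_m<w_{m+1}.\tag{5}$$

**Lemma 3.** *If $m$ is uncovered and $K_w(\alpha)\neq0$, then $\alpha_m=m-1$.*

*Proof.* Induct on $m$, the case $m=1$ being trivial. Suppose $\alpha_m\le m-2$. Since also $\alpha_{m-1}\le m-2$, the polynomial $\delta_{m-1}t^\alpha$ has degree less than $m-2$ in $t_{m-1}$. Position $m-1$ is uncovered in $ws_{m-1}$, so (5) and induction give $K_w(\alpha)=0$. ∎

Let $\varepsilon_i$ denote the unit vectors. For $i<j$, write
$$\kappa(i,j;r)=K_w\big(d+r(\varepsilon_i-\varepsilon_j)\big)$$
whenever the argument lies in $\Lambda$.

**Lemma 4.** *For $1\le r\le\min(I_i,d_{i+1})$, the coefficient $\kappa(i,i+1;r)$ is $-1$ if $r=\max(1,d_{i+1}-d_i)$, and is $0$ otherwise.*

*Proof.* Let $\mathcal L=\Lambda\cap\big(d+\mathbb Z(\varepsilon_i-\varepsilon_{i+1})\big)$. Any vector lying between two elements of $\mathcal L$ in the order $\preceq$ belongs to $\mathcal L$. So we may restrict the unitriangular change of basis to $\mathcal L$ before inverting it.

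Index $\mathcal L$ by the coordinates $(p,q)$ in positions $i,i+1$. Write $[p,q]$ for the corresponding monomial. Write $T_{p,q}$ for the part of the corresponding $T_v$ that is supported on $\mathcal L$.

If $p<q$, then $T_{p,q}=[p,q]$ by (S1). If $p\ge q$, use the same fact for the vector with coordinates $(q,p+1)$ and apply $\delta_i$. This gives $T_{p,q}=\sum_{s=q}^p[s,p+q-s]$. Thus $[p,q]=T_{p,q}$ for $p\le q$, while for $p>q$,
$$[p,q]=T_{p,q}-T_{q,p}-T_{p-1,q+1},$$
with the last term omitted if $p=q+1$. Now read off the coefficient of $T_{d_i,d_{i+1}}$. ∎

For $\gamma\in\Lambda$ with $\gamma_m<\gamma_{m+1}$, let $\gamma'$ be obtained by replacing $(\gamma_m,\gamma_{m+1})$ with $(\gamma_{m+1}-1,\gamma_m)$. If $w_m<w_{m+1}$, then $d(ws_m)=d'$. Note that $\alpha'-d'$ is $\alpha-d$ with coordinates $m$ and $m+1$ exchanged.

**Lemma 5.** *Let $i<j$ and $\alpha=d+r(\varepsilon_i-\varepsilon_j)\in\Lambda$. Suppose $w_m<w_{m+1}$. Then $K_w(\alpha)=K_{ws_m}(\alpha')$ in each of the following cases:*

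* *(a) $j>i+1$, $m\in\{i,j-1\}$ and $\alpha_m<\alpha_{m+1}$;*
* *(b) $m+1$ is uncovered and different from $i$ and $j$.*

*Proof.* In case (b) we have $\alpha_m<m=\alpha_{m+1}$. So in both cases $\delta_mt^\alpha$ is the sum of $t^{\alpha'}$ and monomials $t^{\alpha'}(t_{m+1}/t_m)^s$ with $s\ge1$. By (5), it suffices to show that $K_{ws_m}$ kills the latter monomials.

In case (a), $\alpha'$ and $d'$ have the same $m$th partial sum, so (4) applies. In case (b), Lemma 3 applies. ∎

**Lemma 6.** *Let $z<i<j$ with $w_i<w_z$, and suppose $w_m>w_z$ for all $i<m<j$. Put $R=\#\{h<i:w_i<w_h\le w_z\}$. For $1\le r\le\min(R,d_j)$, the coefficient $\kappa(i,j;r)$ is $-1$ if $r=\max(1,d_j-d_i)$, and is $0$ otherwise.*

*Proof.* The coefficient is defined because $R\le I_i$. If $j>i+1$, then $d_{i+1}\ge d_i+R+1>d_i+r$, so Lemma 5(a) applies with $m=i$. The hypotheses then hold for $(z,i+1,j)$ in $ws_i$, with the same $R$ and the same two values of $d$. Repeating this reduces the claim to Lemma 4. ∎

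A **link** is a pair $i<j$ of covered positions such that $w_j<M_i$ and, for some $k\le i$,
$$w_k\le w_i,\qquad w_k<w_j,\qquad w_l<w_k\ \text{ for all covered $l$ with } i<l<j.$$

**Lemma 7.** *If $(i,j)$ is a link, then $\kappa(i,j;\rho(i,j))$ is defined and equals $-1$.*

*Proof.* Put $r=\rho(i,j)$. The $r-1$ entries counted in the definition of $\rho$, together with $M_i$, show that $r\le I_i$. Also,
$$\#\{h\le i:w_k\le w_h<w_j\}\ge r.\tag{6}$$
Indeed, if $w_i<w_j$, count those $r-1$ entries and $w_i$. Otherwise $r=1$, and we count $w_k$. Hence $r\le d_j$, and the coefficient is defined.

Uncovered entries between positions $i$ and $j$ exceed $M_i$. By Lemma 5(b), we may move them one at a time, leftmost first, to just before the entry $w_i$. This preserves the link, the number $r$ and the coefficient. So assume that all positions between $i$ and $j$ are covered.

If $j>i+1$, then $w_{j-1}<w_k$, and (6) gives $d_j\ge d_{j-1}+1+r$. Lemma 5(a) with $m=j-1$ then shortens the link without changing $r$ or the coefficient. When $j=i+1$, we have $r=\max(1,d_j-d_i)$, and Lemma 4 finishes the proof. ∎

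## 4. Two necessary conditions

For an injective map $a:\mathcal B\to\mathbb Z$, put
$$D_w(a)=\det\big(e^{(j-1)}_{I_j+a_j-a_i}\big)_{i,j\in\mathcal B},$$
where an empty determinant is $1$. Its nonzero terms are distinct SEMs, up to sign, and its diagonal term is $E_d$.

**Lemma 8.** *A permutation $w$ is determinantal if and only if $\mathfrak S_w=D_w(a)$ for some injective $a$.*

*Proof.* The determinant $D_w(a)$ has the form (1). Conversely, assume (1). The $a_i$ are distinct because the determinant is nonzero. So its nonzero terms are distinct SEMs, up to sign, and by (4) one of them is $E_d$.

Give the column with superscript $c$ the index $j=c+1$, and put $I_j=0$ for $j>n$. Every covered position occurs as an index. Reorder and reindex the rows so that $E_d$ is the diagonal term. The overall sign is then $+$, and the entries are $e^{(j-1)}_{I_j+a_j-a_i}$.

By (4) and Lemma 3, a column $j\notin\mathcal B$ contributes $e_0^{(j-1)}$ to every nonzero term. This is its diagonal entry, so we may delete that row and column. ∎

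Consider the following two conditions on $w$.

**(H)** Suppose $z<i<j$ and $w_i,w_j<w_z$. Suppose that all entries strictly between positions $i$ and $j$ exceed $w_z$, and that at least one of them is covered. Then $d_j=0$.

**(L)** Suppose $(i,j)$ is a link with at least one covered position strictly between $i$ and $j$. Then $w_i<w_j$, and $w_l<\mu_i$ for every such position $l$.

**Proposition 9.** *Suppose $\mathfrak S_w=D_w(a)$ with $a$ injective. Then $w$ satisfies (H) and (L), and*
$$a_j-a_i=\rho(i,j)\quad\text{for every link }(i,j),\tag{7}$$
$$a_i-a_j\notin\{1,\dots,\min(d_i,I_j)\}\quad\text{for all covered }i<j.\tag{8}$$
*Moreover, in the situation of (L), some covered $l$ between $i$ and $j$ satisfies*
$$a_l=a_i-d_i-1.\tag{9}$$

*Proof.* Let $i<j$ be covered and let $r\ne0$. Only the transposition of $i$ and $j$ in the determinant can contribute to $\kappa(i,j;r)$. So whenever this coefficient is defined,
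$$\kappa(i,j;r)\ne0\iff r=a_j-a_i.\tag{10}$$
Now (7) follows from Lemma 7. Statement (8) follows because $\kappa(i,j;r)=0$ for $r<0$, by (4).

*Proof of (H).* Suppose $d_j>0$. Take $R$ as in Lemma 6 and put $r=\max(1,d_j-d_i)$. Then $r=\rho(i,j)\le R$ and $r\le d_j$. Lemma 6 and (10) give $a_j-a_i=r$.

Let $l$ be the last covered position before $j$, so $l>i$. Since $d_j>0$, the pair $(l,j)$ is a link. Since $w_l>w_j$, equation (7) gives $a_j-a_l=1$. Thus $a_l-a_i=r-1$, and injectivity forces $r-1\ge1$.

But $d_l-d_i\ge R+1$. So Lemma 6 for $(z,i,l)$ gives $\kappa(i,l;r-1)=0$, contradicting (10).

*Proof of (L) and (9).* Let $w_l$ be the largest covered entry strictly between positions $i$ and $j$. Then $(l,j)$ is also a link, with $l$ in the role of $k$. No entry between positions $i$ and $l$ has its value between $w_l$ and $w_j$. By (7),
$$a_i-a_l=\rho(l,j)-\rho(i,j)=|Y|,\qquad Y=\{h\le i: w_l<w_h\le w_i,\ w_h<w_j\}.$$

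The set $Y$ contains the position $k$ from the definition of the link $(i,j)$, and $|Y|\le I_l$. So (8) forces $|Y|>d_i$. Hence $Y$ is the whole set $\{h\le i:w_h\le w_i\}$, which has $d_i+1$ elements. This gives $w_i<w_j$, $w_l<\mu_i$ and (9). ∎

Pattern avoidance implies the same two conditions. Avoiding the nine patterns (2) is equivalent to the following pair of statements.

**(N1)** No occurrence $h<i<l<j$ of $1324$ has $w_j<M_i$.

**(N2)** No occurrence of $2413$, $3142$ or $14352$ has its largest entry covered.

To see this, insert the larger entry in each possible place. The results are the patterns (2), together with $614352$ and $164352$. These two contain $51324$ and $15324$, respectively.

**Lemma 10.** *If $w$ avoids the patterns (2), then it satisfies (H) and (L).*

*Proof.* For (H), let $l$ be a covered position between $i$ and $j$, and suppose $d_j>0$. Then $w_h<w_j$ for some $h\le i$. If such an $h$ exists with $h>z$, then $z,h,l,j$ is an occurrence of $3142$. Otherwise $w_i>w_j$ and $h<z$, so $h,z,i,l,j$ is an occurrence of $14352$. Both contradict (N2).

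For (L), let $l$ be a covered position between $i$ and $j$. If $w_j<w_i$, then $k,i,l,j$ is an occurrence of $2413$, contradicting (N2). So $w_i<w_j$. If $w_h<w_l$ for some $h<i$, then $h,i,l,j$ contradicts (N1). ∎

## 5. Prime permutations

Call $w\in S_n$ **prime** if it has no cut smaller than $n$. Let $o=w^{-1}(1)$. Call $w$ **tame** if it satisfies the following three conditions.

**(T1)** If $k<i<j$, $w_k<w_j<w_i$ and $i$ is covered, then $i>o$.

**(T2)** There are no $z<i<l<j$ with $l$ covered, $l>o$ and $w_i,w_j<w_z<w_l$.

**(T3)** There are no $k\le i<l<j$ with $i$ covered, $i>o$, $w_l<w_k\le w_i$ and $w_k<w_j<M_i$.

**Lemma 11.** *A tame permutation avoids $\mathcal F$.*

*Proof.* Suppose $h,i,l,j$ violates (N1). Then (T1) gives $i>o$, and (T3) fails with $k=i$.

Suppose $k,i,l,j$ is an occurrence of $2413$ with $i$ covered. Again (T1) gives $i>o$, and (T3) fails.

Suppose an occurrence of $3142$ or $14352$ has its largest entry covered. By (T1), that entry lies to the right of position $o$. The last four positions of the occurrence then violate (T2).

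Finally, in an occurrence of $\omega_r$ or $\omega'_r$, the entry playing the role of $4$ lies to the right of position $o$, by (T1). The last three positions $i,l,j$ of the occurrence then violate (T3) with $k=i$. ∎

**Lemma 12.** *Assume (H) and (L). Then (T2) and (T3) hold. Moreover, if $s$ is covered and is not a cut, then all covered entries strictly between positions $s$ and $\nu(s)$ are less than $\mu_s$. In particular, $(s,\nu(s))$ is a link.*

*Proof.* Given a violation of (T2), replace $i$ and $j$ by the positions nearest to $l$ on either side whose entries are less than $w_z$. Then (H) gives $d_j=0$, which is impossible because $j>o$.

Given a violation of (T3), note that $l$ and $j$ are covered. Let $i'<l<j'$ be the covered positions nearest to $l$ whose entries are at least $w_k$. Thus $i\le i'$ and $j'\le j$. If $w_{j'}>M_{i'}$, then $j'<j$, and the positions $w^{-1}(M_{i'}),i',j',j$ violate (T2). Otherwise $(i',j')$ is a link, and (L) gives $w_l<\mu_{i'}=1$, which is absurd.

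For the last assertion, put $j=\nu(s)$. Every entry between positions $s$ and $j$ is less than $\mu_s$ or greater than $M_s$. Suppose that some covered one exceeds $M_s$, and let $l$ be the last such position. Then $(l,j)$ is a link, with $w_k=\mu_s$, and $w_l>w_j$. By (L), all positions between $l$ and $j$ are uncovered.

Let $i\ge s$ be the last position before $l$ with $w_i<M_s$. Condition (H) with $w_z=M_s$ gives $d_j=0$. This contradicts $w_j>\mu_s$. ∎

An **obstruction** is a sequence of covered positions
$$p_0<p_1<\dots<p_g<m<p_{g+1},\qquad g\ge1,$$
with the following properties:

* $p_0,\dots,p_g$ are consecutive in $\mathcal B$, and $d_m=0$;
* $(p_s,p_{s+1})$ is a link for $0\le s\le g$;
* $\mu_{p_0}<w_{p_1}<w_{p_0}$ and $w_{p_1}<w_{p_2}<\dots<w_{p_{g+1}}$.

**Lemma 13.** *A prime permutation satisfying (H) and (L) is tame or has an obstruction.*

*Proof.* By Lemma 12, we may assume that (T1) fails. Call a pair $l<j$ of consecutive elements of $\mathcal B$ a *soft descent* if $w_l>w_j$ and $d_j>0$. We first find a soft descent to the left of $o$.

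Since (T1) fails, there are a covered $i<o$ and a $j>i$ with $\mu_i<w_j<w_i$. Take the first such $j$. Let $l$ be the last covered position in $[i,j)$ with $w_l\ge w_i$. All covered entries between positions $l$ and $j$ are less than $\mu_i$, so $(l,j)$ is a link. Since $w_l>w_j$, condition (L) shows that $(l,j)$ is a soft descent. If $o<j$, then $i<o<l$, and $i,o,l,j$ violates (T2). So $j<o$.

Now let $(p_0,p_1)$ be the last soft descent with $p_1<o$. Let $m\le o$ be the first position after $p_1$ with $d_m=0$. Let $p_1<\dots<p_g$ be the covered positions in $[p_1,m)$. Their entries increase, by the choice of $(p_0,p_1)$.

Since $w$ is prime, none of $p_0,\dots,p_g$ is a cut. For $s<g$ we have $w_{p_{s+1}}>\mu_{p_s}$, so Lemma 12 gives $p_{s+1}=\nu(p_s)$. Put $p_{g+1}=\nu(p_g)$, which lies to the right of $m$. Every pair $(p_s,p_{s+1})$ is a link by Lemma 12, and (L) gives $w_{p_g}<w_{p_{g+1}}$. ∎

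**Proposition 14.** *Let $w$ be prime. If $w$ is determinantal, or if $w$ avoids $\mathcal F$, then $w$ is tame.*

*Proof.* In both cases (H) and (L) hold, by §4. By Lemma 13, it suffices to rule out an obstruction. Suppose there is one.

*Case 1: $\mathfrak S_w=D_w(a)$.* For $s<g$, the entries between positions $p_s$ and $p_{s+1}$ are uncovered, so they exceed both $w_{p_s}$ and $w_{p_{s+1}}$. It follows that $1\le d_{p_1}\le d_{p_0}$, and (7) gives
$$a_{p_1}=a_{p_0}+1,\qquad a_{p_{s+1}}-a_{p_s}=d_{p_{s+1}}-d_{p_s}\quad(1\le s<g).$$

Apply (L) and (9) to the link $(p_g,p_{g+1})$. We obtain a covered $l>p_g$ with $w_l<\mu_{p_g}$ and
$$a_l=a_{p_g}-d_{p_g}-1=a_{p_0}-d_{p_1}.$$
Since $I_l\ge p_g>d_{p_0}$, we get $1\le a_{p_0}-a_l\le\min(d_{p_0},I_l)$. This contradicts (8).

*Case 2: $w$ avoids $\mathcal F$.* Put $X=\mu_{p_0}$, $B=w_{p_0}$ and $Y=M_{p_0}$. Both $X$ and $Y$ lie to the left of $B$. By (N1), no value $w_{p_s}$ lies strictly between $B$ and $Y$. Also $w_{p_{g+1}}>B$, since otherwise the entries $X,B,w_m,w_{p_{g+1}}$ would contradict (N2).

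Let $q_0$ be the last of $p_1,\dots,p_{g+1}$ whose entry is less than $B$. Then $q_0\le p_g$. Given $q_k\le p_g$, put $Z_k=M_{q_k}$, and let $q_{k+1}$ be the last of $p_1,\dots,p_{g+1}$ whose entry is less than $Z_k$. Because successive $p_s$ form links, $q_{k+1}>q_k$. So the process ends with $q_{r+1}=p_{g+1}$ for some $r\ge0$.

Put $C_k=w_{q_k}$. By construction,
$$w_m<X<C_0<B<Y<C_1<Z_0<C_2<Z_1<\dots<C_{r+1}<Z_r .$$
Since $Y<Z_0<Z_1<\cdots$, the entry $Z_0$ lies between positions $p_0$ and $q_0$, and $Z_k$ lies between positions $q_{k-1}$ and $q_k$ for $k\geq1$. So $w$ contains $X$ and $Y$ in some order, followed by
$$B,\ Z_0,C_0,\ Z_1,C_1,\ \dots,\ Z_r,C_r,\ w_m,\ C_{r+1}.$$
This is an occurrence of $\omega_r$ or $\omega_r'$, a contradiction. ∎

## 6. Tame permutations are determinantal

### A criterion

Treating the essential rank conditions one at a time goes back to [Fu] and [RWY]. Here we use a different deformation of the determinant for each condition.

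**Proposition 15.** *Let $a:\mathcal B\to\mathbb Z$ be injective, and put $b_j=a_j-d_j$. Suppose that for every essential pair $(p,q)$ of $w$ there is an integer $\beta$ such that every $j\in\mathcal B$ satisfies:*

* *(a) if $j>p$, then $b_j\ge\beta$;*
* *(b) if $j>p$ and $w_j\le q$, then $a_j<\beta+q$;*
* *(c) if $j\le p$, then $a_j<\beta+q$ or $b_j\ge\beta+q$.*

*Then $\mathfrak S_w=D_w(a)$.*

*Proof.* The polynomial $F=D_w(a)$ is homogeneous of degree $\sum_j I_j=\ell(w)$. It lies in the span of the $E_\alpha$. By (4), this is the span of the $\mathfrak S_v$ with $v\in S_n$.

Fix an essential pair $(p,q)$ and its $\beta$. Let
$$\mathcal V=\{v\in S_\infty:\operatorname{rk}_v(p,q)>\operatorname{rk}_w(p,q)\},$$
a lower order ideal in Bruhat order. We claim that no $\mathfrak S_v$ with $v\in\mathcal V$ occurs in $F$.

Put
$$S=\{j>p:w_j\le q\},\qquad U=\{i\in\mathcal B:a_i\ge\beta+q\}.$$
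Then $S\subseteq\mathcal B$ because $w_p>q$, and $|S|=q-\operatorname{rk}_w(p,q)$. By (b), $S$ and $U$ are disjoint. Let
$$P_j=\prod_{h<j}(\tau+x_h),\qquad Q=\prod_{h\le q}(\tau+y_h).$$
The $(i,j)$ entry of our matrix is the coefficient of $\tau^{a_i-\beta}$ in $\tau^{b_j-\beta}P_j$.

For $j>p$, the expression $\tau^{b_j-\beta}P_j$ is a polynomial in $\tau$, by (a). Let $R_j$ be its remainder modulo $Q$. For $i\notin U$ and $j>p$, replace the $(i,j)$ entry by the coefficient of $\tau^{a_i-\beta}$ in $R_j$. Call the new determinant $\widetilde F(x;y)$. At $y=0$ we have $Q=\tau^q$, and $a_i-\beta<q$ for $i\notin U$. Hence $\widetilde F(x;0)=F$.

Take $v\in\mathcal V$, substitute $x_h=y_{v(h)}$, and work over $\mathbb Q(y)$. The polynomial
$$G=\prod_{h\le p,\ v(h)\le q}(\tau+y_{v(h)})$$
divides $Q$ and every $P_j$ with $j>p$. So it divides every $R_j$. The $R_j$ have degree less than $q$, so they span a space of dimension at most $q-\deg G<|S|$.

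If $j\in U$ and $j\le p$, then (c) gives $b_j>a_i$ for all $i\notin U$. So column $j$ vanishes outside the rows in $U$.

Thus the columns in $S\cup U$, restricted to the rows outside $U$, have rank less than $|S|$. The full columns have rank less than $|S|+|U|$, so they are linearly dependent. We conclude that $\widetilde F$ vanishes under the substitution for every $v\in\mathcal V$.

Write $\widetilde F=\sum_uc_u(y)\mathfrak S_u(x;y)$. Suppose $v\in\mathcal V$ is minimal with $c_v\ne0$. By (S3), the substitution for $v$ leaves exactly one nonzero term, a contradiction. So $c_v=0$ for all $v\in\mathcal V$, and setting $y=0$ proves the claim.

The claim holds for every essential pair. By (S4), every $\mathfrak S_v$ occurring in $F$ therefore has $v\ge w$. Comparing degrees gives $F=c\,\mathfrak S_w$ for an integer $c$. Comparing coefficients of $E_d$ gives $c=1$. ∎

### Labels for a tame permutation

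Let $w$ be tame. In the rest of this section we use the following labels on $\mathcal B\cup\{o\}$. Put $a_j=w_j-1$ for $j\le o$. For consecutive elements $j<j'$ of $\mathcal B\cup\{o\}$ with $j\ge o$, put
$$a_{j'}=a_j+\max(1,d_{j'}-d_j).$$

Let $b_j=a_j-d_j$. Then $a_o=b_o=0$. From position $o$ onward, $a$ is strictly increasing and $b$ is weakly increasing.

For covered $j<o$, the number $b_j$ counts the smaller entries to the right of $w_j$. By (T1), these are exactly the values less than $\mu_j$. Thus
$$\{w_l:l>j,\ w_l<w_j\}=\{1,\dots,b_j\}\qquad(j\in\mathcal B,\ j<o).\tag{11}$$
In particular, all $b_j$ are nonnegative.

**Lemma 16.** *Let $z<s\le j$, with $s\ge o$ and $w_s,w_j<w_z$. Let $V$ be the largest covered entry in positions $s,\dots,j$. Then*
$$V<w_z,\qquad a_j-b_s<V,\qquad b_j-b_s\le V-w_j .$$

*Proof.* The first inequality follows from (T2). The other two follow from the identity
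$$a_j-b_s=\#\{h<j:w_h\le V\},\tag{12}$$
because the value $w_j\le V$ is not counted on the right, and exactly $d_j$ of the counted values are less than $w_j$.

We prove (12) by induction on $j$. For $j=s$, both sides equal $d_s$. For $j>s$, let $l\ge s$ be the last covered position before $j$, and let $V'$ be the largest covered entry in positions $s,\dots,l$. Since $w_l\le V<w_z$, the induction hypothesis applies to $l$. The entries between positions $l$ and $j$ are uncovered, so they exceed $w_z$.

On passing from $l$ to $j$, the left and right sides of (12) therefore increase by
$$1+\#\{k<l:w_l<w_k<w_j\}\qquad\text{and}\qquad 1+\#\{k<l:V'<w_k<w_j\},$$
respectively. These agree unless some $k<l$ has $w_l<w_k\le V'$ and $w_k<w_j$.

Given such a $k$, put $i=k$ if $k\ge s$, and put $i=w^{-1}(V')$ otherwise. Then $i$ is covered, $\max(k,s)\le i<l$, and $w_k\le w_i$. We have $i>o$ because $w_i>1$. Also $w_j<w_z\le M_i$. So $k,i,l,j$ violates (T3). ∎

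Suppose $j<o\le l$ are covered and $w_l<w_j$. Apply Lemma 16 to the positions $j<o\le l$. By (11), its value $V$ is at most $b_j$. Hence
$$a_l<b_j\qquad\text{and}\qquad b_l+w_l\le b_j.\tag{13}$$

**Proposition 17.** *Every tame permutation is determinantal.*

*Proof.* We check the hypotheses of Proposition 15.

*Injectivity.* It suffices to compare $a_j$ and $a_l$ for covered $j<o\le l$. If $w_l<w_j$, then (13) gives $a_l<b_j\le a_j$. If $w_l>w_j$, then (T2), with first three positions $j,o,l$, shows that no entry after position $l$ is less than $w_j$. Hence $a_l\ge d_l\ge w_j>a_j$.

Now let $(p,q)$ be essential. Put
$$z=w^{-1}(q+1),\qquad s=\max(o,p+1),\qquad\beta=b_s.$$
Then $z\le p<s$ and $w_s\le q$, so $s$ is covered. Also $\beta\ge0$, and $\beta=0$ if $s=o$.

*Condition (a).* If $s=o$, this holds because all $b_j\geq0$. Otherwise $s=p+1>o$, and it holds because $b$ is weakly increasing from $o$ onward.

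*Condition (b).* Let $j>p$ and $w_j\le q$. If $j<s$, then $j<o$, so $a_j=w_j-1<q\le\beta+q$. If $j\ge s$, Lemma 16 gives $a_j-\beta<V\le q$.

*Condition (c).* Let $j\le p$ be covered. If $j\ge o$, then $a_j<a_{p+1}<\beta+q$ by (b). If $j<o$ and $w_j\le q$, then $a_j<q\le\beta+q$.

There remains the case $j<o$ and $w_j>q$. Put $l=w^{-1}(q)$, so $l>p$. If $s=o$, then (11) gives $b_j\ge q=\beta+q$. Otherwise $o<s\le l$, and (13) gives $b_j\ge b_l+q\ge\beta+q$. ∎

## 7. Proof of Theorem 1

Suppose $p<n$ is a cut of $w$. Let $\pi\in S_p$ be the pattern of $w_1\cdots w_p$. Let $w^\flat$ be $w$ with its first $p$ entries sorted into increasing order.

The covered positions of $\pi$ are those of $w$ up to $p$, and the covered positions of $w^\flat$ are those of $w$ after $p$. The numbers $I_j$ at these positions, the cuts, the blocks and the labels (3) are all inherited from $w$.

**Lemma 18.** *In this situation:*

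* *(a) $\mathfrak S_w=\mathfrak S_\pi\,\mathfrak S_{w^\flat}$;*
* *(b) if $w$ is determinantal, then so are $\pi$ and $w^\flat$;*
* *(c) $w$ avoids $\mathcal F$ if and only if both $\pi$ and $w^\flat$ do.*

*Proof.* (a) Consider all permutations whose first $p$ entries form the given interval. The longest of them has the form $(u\oplus u')\ominus u''$, where $u\in S_p$ and all three parts are decreasing ($u'$ and $u''$ may be empty). For it, the identity follows from (S5).

Every other such permutation is reached from the longest by undoing descents at positions $i\neq p$, that is, by applying divided differences $\partial_i$ with $i\ne p$. These preserve the identity. Indeed, $\mathfrak S_{w^\flat}$ is symmetric in $x_1,\dots,x_p$, while $\mathfrak S_\pi$ does not involve $x_{p+1},x_{p+2},\dots$.

(b) By Lemma 3, the SEMs in $\mathfrak S_\pi$ have nontrivial factors $e^{(j-1)}_k$ only for $j\le p$. Those in $\mathfrak S_{w^\flat}$ have them only for $j>p$. So multiplying the two expansions gives the SEM expansion of $\mathfrak S_w$.

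Write $\mathfrak S_w=D_w(a)$. Extract the terms whose factor at each $j>p$ is $e^{(j-1)}_{I_j}$, and divide by these factors. By (4), the product in (a) yields $\mathfrak S_\pi$. The determinant yields its principal minor on $\mathcal B\cap[1,p]$. So $\pi$ is determinantal. Fixing instead the factors at $j\le p$ shows that $w^\flat$ is determinantal.

(c) In a member of $\mathcal F$, no proper prefix of length at least two has an interval as its set of values. For the patterns (2), this is a direct check. For $\omega_r$ and $\omega'_r$, the prefixes of lengths two and three miss the value $3$. Each longer proper prefix misses the value just below its maximum.

So an occurrence of a member of $\mathcal F$ in $w$ or $w^\flat$ either lies within the first $p$ positions or uses at most one of them. Occurrences of the first kind in $w$ are occurrences in $\pi$, and $w^\flat$ has none. Occurrences of the second kind in $w$ and in $w^\flat$ correspond to each other. ∎

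*Proof of Theorem 1.* Statement 3 implies statement 1. To see this, add widely separated constants to the labels of the different blocks. The matrix indexed by all of $\mathcal B$ then becomes block diagonal, and its determinant is the product in statement 3.

For the remaining implications, induct on $n+\ell(w)$. The identity permutation is trivial, so assume $w$ is not the identity.

Suppose $w$ is prime. By Lemma 11 and Propositions 14 and 17, statements 1 and 2 are each equivalent to tameness. If they hold, write $\mathfrak S_w=D_w(a)$. The only cut is $n$, so there is one block. Translate the labels so that $a_n=0$. By Proposition 9 and Lemma 12, $(s,\nu(s))$ is a link for every covered $s<n$. So (7) shows that $a$ is the labelling (3). This proves statement 3.

Suppose instead that $w$ has a cut $p<n$. The induction hypothesis applies to $\pi$. It also applies to $w^\flat$, since $p$ is covered and hence $\ell(w^\flat)<\ell(w)$. Lemma 18(b) and (c) show that statement 1 implies statement 2. Lemma 18(c) and (a) show that statement 2 implies statement 3. ∎

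## 8. Proof of Theorem 2

The patterns of length five in $143652$ or $146352$ are
$$13254,\ 13524,\ 13542,\ 14352,\ 14532,\ 15342,\ 32541,\ 35241.$$
None of them belongs to $\mathcal F$.

In $\omega_r$ and $\omega'_r$, the only occurrence of $132$ whose largest entry is covered consists of the entries $2,4,3$. Any violation of (N1) or (N2) must extend this occurrence. We check that none does.

* A violation of (N1) would need a value strictly between $4$ and $5$.
* An occurrence of $2413$ would need the entry $1$ to stand between the entries $4$ and $3$.
* An occurrence of $3142$ or $14352$ would need a value strictly between $3$ and $4$.

So $\omega_r$ and $\omega'_r$ avoid the patterns (2).

Finally, consider an embedding of $\omega_r$ or $\omega_r'$ into $\omega_s$ or $\omega_s'$, where $r\le s$. Covered entries map to covered entries, so the values $2,4,3$ are fixed. Then $1$ is fixed. The value $5$ is fixed, since it is the only larger entry to the left of $4$. The value $7$ is fixed, since it is the only entry standing between $4$ and $3$.

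We now alternate between values and positions. The value $6$ is fixed, being the only value between $5$ and $7$. If $r\ge1$, then $9$ is fixed, being the only entry standing between $3$ and $6$. Next $8$ is fixed, being the only value between $7$ and $9$. Continuing in this way, every value is fixed. The entry $2r+6$ must stand to the right of $1$, which forces $s=r$. So the two permutations coincide.

Thus no member of $\mathcal F$ contains another. By Theorem 1, each $\omega_r$ is not determinantal, while all its proper patterns are. Every list of forbidden patterns that describes the determinantal permutations must therefore include every $\omega_r$. ∎
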